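\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}

\title{Separation laws for the stationary Prandtl system\\ via Gaussian moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duong, Ghoul, Iyer and Maekawa proved that, for every integer $\ell\ge1$, the stationary Prandtl system with constant adverse pressure gradient has a solution with smooth data whose wall shear satisfies
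\[
\partial_yu(x,0)\sim\mathbf C_\ell\,(x^*-x)^{\ell/2},\qquad x\uparrow x^*.
\]
They also found the local velocity profile and showed that the law $\ell=1$ is stable. We give a short proof of these results, the same for all $\ell$, with a smaller remainder and a weaker topology for the perturbations.

In Crocco variables, $\frac12u_y^2-u$ solves a perturbed radial heat equation. An exact integral relation shows that its Gaussian moments are almost conserved. This relation and one barrier replace the modulation and spectral analysis.
\end{abstract}

\tableofcontents

\section{Introduction}

At small viscosity, a flow past a wall is expected to consist of an Euler flow and a thin boundary layer governed by Prandtl's equations. An adverse pressure gradient can drive the wall shear to zero within a finite distance, and this description then breaks down. This paper concerns the rate at which the shear vanishes. Fix $x_0>0$ and consider
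\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&uu_x+vu_y-u_{yy}=-1,\qquad u_x+v_y=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u(x,y)=\sqrt{2(x_0-x)},\\
&u|_{x=0}=u_{\rm in},
\end{aligned}
\right.
\end{equation}
for $y\in\R_+=[0,\infty)$. Oleinik's local theory \cite{OS} covers the class $\mathcal K_\alpha$, $0<\alpha\le1$, of data $u_{\rm in}\in C_b^{2,\alpha}(\R_+)$ that are positive for $y>0$ and satisfy
\[
u_{\rm in}(0)=0,\qquad u_{\rm in}'(0)>0,\qquad u_{\rm in}(\infty)=\sqrt{2x_0},\qquad u_{\rm in}''(y)-1=O(y^2)\quad(y\downarrow0).
\]
A solution \emph{separates} at $x^*<x_0$ if it exists on $[0,x^*)$ with $u_y(x,0)>0$, and $u_y(x,0)\to0$ as $x\uparrow x^*$.

The law $u_y(x,0)\sim C\sqrt{x^*-x}$ comes from the formal analysis of Goldstein \cite{Goldstein} and Stewartson \cite{Stewartson}. A linear law appears formally in Ruban's work on marginal separation \cite{Ruban}. Oleinik--Samokhin \cite[p.~501]{OS} asked for the local structure of solutions near $x^*$. Dalibard--Masmoudi \cite{DM} proved the square-root law for a class of monotone data by modulation and energy estimates. Shen--Wang--Zhang \cite{SWZ} obtained separation for a larger class, with the bound $u_y(x,0)\lesssim(x^*-x)^{1/4}$. Recently Duong--Ghoul--Iyer--Maekawa \cite{DGIM} realized every exponent $\ell/2$ and proved that the exponent $1/2$ is stable. Their proof linearizes around a concentrating ground state in von Mises variables, diagonalizes the resulting operator by matched asymptotics, and couples modulation equations with semigroup and comparison estimates.

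\medskip
We give a short proof of the two main theorems of \cite{DGIM}, in a slightly stronger form. Let $C_b^\infty$ denote the smooth functions that are bounded together with all their derivatives, and set
\[
\mathcal O=\{h\in C_b^3(\R_+):\ h(0)=0,\ h(\infty)=0,\ h''(y)=O(y^2)\text{ as }y\downarrow0\}.
\]

\begin{theorem}[The square-root law and its stability]\label{thm-stable}
For every $x_0>0$ there are $U\in C_b^\infty(\R_+)\cap\mathcal K_1$ and $\epsilon_0,y_0,C>0$ with the following property. If $h\in\mathcal O$ and $\|h\|_{C_b^3}<\epsilon_0$, then $U+h\in\mathcal K_1$, and the solution with this datum separates at a point $x^*[h]\in(0,x_0/2)$. There is $\mathbf C[h]>0$ such that, with $t=x^*[h]-x$,
\begin{equation}\label{main-1}
\bigl|u(x,y)-\mathbf C[h]\,t^{1/2}y-\tfrac12y^2\bigr|\le C\bigl(t^{1/2+1/6}y+y^4\bigr),
\qquad 0\le x\le x^*[h],\quad 0\le y\le y_0.
\end{equation}
The map $h\mapsto(x^*[h],\mathbf C[h])$ is continuous for the $C_b^3$ norm.
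\end{theorem}

\begin{theorem}[The higher laws]\label{thm-higher}
For every integer $\ell\ge2$ and every $x_0>0$ there is a datum in $C_b^\infty(\R_+)\cap\mathcal K_1$ whose solution separates at a point $x^*\in(0,x_0/2)$. There are $\mathbf C_\ell,y_0,C>0$ such that, with $t=x^*-x$,
\begin{equation}\label{main-l}
\bigl|u(x,y)-\mathbf C_\ell\,t^{\ell/2}y-\tfrac12y^2\bigr|\le C\bigl(t^{\ell/2+1/6}y+y^{4\ell}\bigr),
\qquad 0\le x\le x^*,\quad 0\le y\le y_0.
\end{equation}
\end{theorem}

In both theorems $u$ extends continuously to $x=x^*$, and the bounds refer to this extension.

\paragraph{Relation to the statements in \cite{DGIM}.}
The leading term is written there as $\mathbf C_\ell^2t^\ell\mathcal Q_{\rm sep}(y/(\mathbf C_\ell t^{\ell/2}))$ with $\mathcal Q_{\rm sep}(Y)=4V(Y/2)$. Here $V$ is the velocity profile of the ground state: $V''=1$, $V(0)=0$, $V'(0)=\frac12$. Hence $\mathcal Q_{\rm sep}(Y)=Y+Y^2/2$, and the leading terms agree. The remainder in \cite{DGIM} is $t^{\ell/2+(2\ell-1)\eta}y+y^{2\ell+1}$ for some small $\eta>0$. The perturbations belong to $\mathcal O\cap C_b^{3,\alpha}$ and are small in a norm that dominates the $C_b^{3,\alpha}$ norm. Since $4\ell>2\ell+1$, the theorems above contain \cite[Theorems~1.1 and~1.2]{DGIM}, with $\eta=1/(12\ell-6)$. As in that work, the perturbed data need not be monotone.

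\paragraph{Novelties and sources.}
We study $g=\frac12u_y^2-u$ as a function of $x$ and of the velocity $u$. Each profile $\lambda y+y^2/2$ then becomes the constant $g=\lambda^2/2$. There is no concentrating profile left to modulate, and the law with index $\ell$ says that $g(x,0)$ has a zero of order $\ell$. The second point is the identity of Lemma~\ref{lem-identity}, whose nonlinear term contains no derivative of $g$. Because of it, the inner layer enters the proof only through the elementary integral \eqref{D-integral}.

The other ideas are borrowed. Using $u$ as a coordinate is due to Crocco; see \cite{OS}. Testing the equation against functions of $u$ is Dorodnitsyn's method of integral relations \cite{Dorodnitsyn}. Our data are built from radial heat polynomials \cite{Bragg}. The maximum principle for $u_{yy}-1$ is used in \cite{DM,SWZ,DGIM}. From \cite{DGIM} we take the plan of bounding this quantity by barriers in an inner and an outer region and by compactness in between. The combination of a shrinking set with a topological argument follows \cite{MZ,DGIM}. Section~\ref{sec-continuation} is a barrier argument of Oleinik's type, close to \cite[Section~4.3]{DGIM}. No result of \cite{DGIM} is used, and the only result on \eqref{prandtl} that we quote is Oleinik's local existence theorem.

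\begin{remark}[Number of parameters]
For each $\ell$, the proof gives an $(\ell-1)$-parameter family of profiles $U$ such that, for every small $h\in\mathcal O$, at least one datum $U+h$ obeys the law with index $\ell$. This count agrees with the codimension expected in \cite{DGIM}. We do not prove that the selected parameter is unique or continuous in $h$.
\end{remark}

\subsection*{Notation}

\paragraph{Parameters and constants.}
Fix $\ell\ge1$ and $x_0>0$. Four parameters are chosen in the following order: $A\ge1$ large, depending only on $\ell$; then $\delta$ small; then $T$ small; and finally $\epsilon_0$ small. We always assume
\[
\delta\le1,\qquad 4\delta<\sqrt{2x_0},\qquad 2T\le\delta^2,\qquad 4T<x_0.
\]
Constants in $\lesssim_\ell$ depend only on $\ell$. Constants in $\lesssim$, and in $O(\cdot)$ applied to powers of $t$ or $T$, may also depend on $x_0,A,\delta$. They never depend on $T$, on the datum, or on the point considered. We put $\psi_1=\delta^{3/2}$ and fix a smooth $\chi:\R_+\to[0,1]$ equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. On $\R^\ell$, $|\cdot|$ is the maximum norm.

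\paragraph{Classical parabolic estimates.}
Let $I'\Subset I$ be bounded open intervals and $0<\tau\le1$. Let $\phi\in C([0,\tau]\times I)$ be a classical solution, for $x>0$, of $\phi_x=\mathsf a\phi_{zz}+\mathsf b\phi_z+\mathsf c\phi+\mathsf e$. Assume that $\mathsf a\ge\Lambda^{-1}$ and that $\phi,\mathsf a,\mathsf b,\mathsf c,\mathsf e$ are bounded by $\Lambda$. We use the Krylov--Safonov and Schauder estimates; see \cite{KS} and \cite[Chapters~IV and~VII]{Lieberman}.
\begin{itemize}
\item[(H)] There are $\gamma\in(0,1)$ and $C$, depending only on $\Lambda,I,I'$, such that $\|\phi\|_{C^{\gamma/2,\gamma}}\le C$ on $[\frac12,1]\times I'$ if $\tau=1$. The same bound holds on $[0,\tau]\times I'$, for any $\tau$, if $\phi(0,\cdot)$ is $\Lambda$-Lipschitz.
\item[(S)] Bounds for the coefficients in $C^{\gamma/2,\gamma}$ and for $\phi(0,\cdot)$ in $C^{2,\gamma}(I)$ give a bound for $\phi$ in $C^{1+\gamma/2,2+\gamma}([0,\tau]\times I')$ that is independent of $\tau$.
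\end{itemize}

\section{Derivation of the separation dynamics}

\subsection{Von Mises and Crocco variables}

We recall \cite[Theorem~2.1.1]{OS}; see also \cite[Proposition~1.1]{DM}.

\begin{theorem}[Oleinik]\label{thm-oleinik}
For $u_{\rm in}\in\mathcal K_\alpha$, the system \eqref{prandtl} has a solution on $[0,x_1]\times\R_+$ for some $x_1\in(0,x_0)$. On this strip $u,u_y,u_{yy}$ are bounded and continuous, $u_x,v,v_y$ are continuous, $u>0$ for $y>0$, and $u_y(x,0)>0$.
\end{theorem}

A \emph{solution} will always have these properties on compact $x$-intervals. On such intervals,
\begin{equation}\label{def-f}
f:=u_{yy}-1=uu_x+vu_y=O(y)\qquad\text{uniformly as }y\downarrow0.
\end{equation}
We keep the letter $f$ in all coordinate systems. The von Mises variables $\psi=\int_0^yu\,dy'$ and $w(x,\psi)=u^2$ satisfy
\begin{equation}\label{mises}
w_\psi=2u_y,\qquad w_x=\sqrt w\,w_{\psi\psi}-2=2f,\qquad y=\int_0^\psi w^{-1/2}\,d\psi'.
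\end{equation}
By interior parabolic regularity, $w$ is smooth for $x,\psi>0$. Put $\varpi(\psi)=\min\{\psi,1\}$, and call a solution \emph{$\Lambda$-regular} on an $x$-interval if
\[
\Lambda^{-1}\varpi\le w\le\Lambda,\qquad |f|\le\Lambda
\]
there. On a compact interval, every solution is $\Lambda$-regular for some $\Lambda$. Indeed, $w_\psi(x,0)>0$, and the limit of $w$ as $\psi\to\infty$ is uniform in $x$ because $w_x$ is bounded. The next lemma is proved in Section~\ref{sec-continuation}.

\begin{lemma}[Continuation and dependence]\label{lem-local}
Solutions are unique, so each datum in $\mathcal K_\alpha$ has a maximal interval of existence $[0,x^\sharp)$. Moreover:
\begin{enumerate}
\item[(i)] A solution that is $\Lambda$-regular on $[0,\bar x)$, with $0<\bar x<x_0$, extends beyond $\bar x$.
\item[(ii)] Let $u_n$ and $u$ be $\Lambda$-regular on $[0,x_n]$, with $\Lambda$ independent of $n$. If $u_n(0,\cdot)\to u(0,\cdot)$ uniformly and in $C^1_{\rm loc}(\R_+)$, then $\sup_{x\le x_n,\ \psi>0}|w_n-w|/\varpi\to0$.
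\end{enumerate}
\end{lemma}

Suppose now that $u_y>0$ for $0\le\psi\le\psi_1$. In this region we use the Crocco coordinates $(x,z)$, where $z=u$, and set
\[
q(x,z)=\tfrac12u_y^2,\qquad g=q-z.
\]
Then $g(x,0)=\frac12u_y(x,0)^2$ and $g_z=f$. Differentiating $w(x,\psi(x,z))=z^2$ gives
\begin{equation}\label{psi-z}
\psi_z=\frac z{\sqrt{2q}},\qquad \psi_x=-\frac f{\sqrt{2q}}.
\end{equation}
The equality $\psi_{zx}=\psi_{xz}$ is the conservation law
\begin{equation}\label{conservation}
m_x=\partial_z\Bigl(\frac{2f}{\sqrt q}\Bigr),\qquad m:=2\sqrt z-\frac{2z}{\sqrt q}.
\end{equation}
Expanding it, we obtain
\begin{equation}\label{eq-g}
zg_x=2(z+g)g_{zz}-g_z(1+g_z),\qquad g_z(x,0)=0.
\end{equation}
Dividing by $z$ and differentiating in $z$ gives $\mathscr Pf=0$, where
\begin{equation}\label{def-P}
\mathscr P\phi:=\phi_x-2\theta\phi_{zz}+\frac{2\theta-1}z\,\phi_z-\frac{1+f}{z^2}\,\phi,\qquad\theta:=\frac qz.
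\end{equation}
We regard $\mathscr P$ as a linear operator whose coefficients are given by the solution.

\subsection{The linearized problem}

The linear part of \eqref{eq-g} is $g_x=Lg$ with $L=2\partial_z^2-z^{-1}\partial_z$, a radial heat equation in dimension $1/2$. Set
\[
\langle\phi_1,\phi_2\rangle=\int_0^\infty\phi_1\phi_2\,z^{-1/2}\,dz,\qquad
G_\sigma(z)=c_G\,\sigma^{-1/4}e^{-z^2/(8\sigma)},
\]
where $c_G$ is chosen so that $\langle1,G_\sigma\rangle=1$. Differentiation and scaling give
\begin{equation}\label{gauss}
\partial_\sigma G_\sigma=LG_\sigma,\qquad
\langle z^{2k},G_\sigma\rangle=\mu_k\sigma^k,\qquad
|\partial_\sigma^j\partial_z^kG_\sigma|\le C_{j,k}\,\sigma^{-j-k/2-1/4}e^{-z^2/(16\sigma)},
\end{equation}
with $\mu_k>0$ and $\mu_0=1$. For a solution of the linear problem, $\langle g(x,\cdot),G_{x'-x}\rangle$ is independent of $x<x'$ and equals $g(x',0)$. Gaussian moments therefore predict the wall shear downstream. By \eqref{gauss}, any polynomial prediction is produced by an even polynomial datum.

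\subsection{An exact integral relation}

The next lemma is the nonlinear form of this conservation property.

\begin{lemma}[Integral relation]\label{lem-identity}
Assume that the Crocco coordinates cover $[0,\bar x]\times[0,\delta]$. Let $\zeta(x,z)$ be smooth, with $\zeta_z(x,0)=0$ and $\zeta=0$ for $z\ge\delta$. Then
\begin{equation}\label{identity}
\frac d{dx}\int_0^\infty m\zeta\,dz=\int_0^\infty m\,(\zeta_x+L\zeta)\,dz+\int_0^\infty E\,\zeta_{zz}\,dz,
\qquad E:=\frac{4(\sqrt q-\sqrt z)^2}{\sqrt q}.
\end{equation}
Moreover,
\begin{equation}\label{def-D}
0\le E\le D,\qquad |m-gz^{-1/2}|\le2D,\qquad\text{where } D:=\frac{g^2}{q\sqrt z}.
\end{equation}
\end{lemma}

\begin{proof}
The density and the flux in \eqref{conservation} are continuous up to $z=0$, where the flux vanishes. Hence
\[
\frac d{dx}\int m\zeta=\int m\zeta_x-\int\frac{2f}{\sqrt q}\,\zeta_z.
\]
Since $q_z=1+f$, we have
\[
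\frac{2f}{\sqrt q}=4\partial_z(\sqrt q-\sqrt z)+\frac mz,\qquad 4(\sqrt q-\sqrt z)=2m+E.
\]
A second integration by parts, using $\zeta_z(x,0)=0$, gives \eqref{identity}. The bounds \eqref{def-D} follow from
\[
E=\frac{4g^2}{\sqrt q\,(\sqrt q+\sqrt z)^2},\qquad
\frac g{\sqrt z}-m=\frac{g^2\,(\sqrt q+2\sqrt z)}{\sqrt{zq}\,(\sqrt q+\sqrt z)^2}.\qedhere
\]
\end{proof}

\section{Strategy of the proof}

We aim at separation at a point $X$ close to $T$, and write
\[
t=X-x,\qquad r=\sqrt t+z,\qquad \xi=z/\sqrt t.
\]
The expected sizes are $g(x,0)\approx t^\ell$ and $|f|\lesssim r^{2\ell-1}$. Under these bounds, \eqref{identity} shows that the Gaussian moments follow the linear evolution up to a relative error $t^{1/4}$. We expand the predicted value of $g(X-s,0)$ in powers of $s$, with coefficients $c_j(x)$. The argument then has three parts.

\smallskip\noindent\emph{The wall shear.} A narrow Gaussian recovers $g(x,0)$ as $\sum_{j\le\ell}c_jt^j$, up to $O(t^{\ell+1/6})$ (Section~\ref{sec-moments}).

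\smallskip\noindent\emph{The curvature.} One barrier controls $f$ for small and for large $\xi$. In between, the bound on $f$ cannot be saturated, because Gaussian moments determine a function (Section~\ref{sec-f}).

\smallskip\noindent\emph{The coefficients $c_0,\dots,c_{\ell-1}$.} These must tend to zero as $x\uparrow X$. A topological argument achieves this by adjusting $X$ and $\ell-1$ coefficients of the datum (Section~\ref{sec-existence}). For $\ell=1$ only $X$ is adjusted, which gives stability.

\section{Existence of separating solutions}\label{sec-existence}

\subsection{Preparation of the data}

Put $\rho=1/(12\ell)$. For $\bd=(d_0,\dots,d_{\ell-1})\in[-1,1]^\ell$, define
\[
X=\frac T{1+\rho d_{\ell-1}/\ell}\in[T/2,2T],\qquad
P(s)=s^\ell+\rho\sum_{j<\ell}d_jX^{\ell-j}s^j.
\]
Expand $P(X-\sigma)=\sum_{k\le\ell}b_k\sigma^k$ and set $H(z)=\sum_{k\le\ell}b_kz^{2k}/\mu_k$. Then
\begin{equation}\label{H}
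\langle H,G_\sigma\rangle=P(X-\sigma),\qquad |b_k|\lesssim_\ell X^{\ell-k},\qquad |H(0)-X^\ell|\le\tfrac1{12}X^\ell.
\end{equation}
The choice of $X$ makes $b_\ell=(-1)^\ell$ and $b_{\ell-1}=(-1)^{\ell-1}\ell T$ independent of $\bd$. In particular, $H=T-z^2/\mu_1$ for $\ell=1$.

To satisfy the compatibility condition at the wall, replace $H$ by
\[
g_{\bd}(z)=H(0)+\frac z{z+T}\bigl(H(z)-H(0)\bigr).
\]
Define $U_{\bd}$ by $U_{\bd}'=S(U_{\bd})$ and $U_{\bd}(0)=0$, where
\[
S(z)=\chi(z/4)\sqrt{2z+2g_{\bd}(z)}+\bigl(1-\chi(z/4)\bigr)\bigl(\sqrt{2x_0}-z\bigr).
\]
From now on, the datum is
\begin{equation}\label{data}
u_{\rm in}=U_{\bd}+h,\qquad \bd\in[-1,1]^\ell,\quad h\in\mathcal O,\quad\|h\|_{C_b^3}<\epsilon_0.
\end{equation}

\begin{lemma}[Prepared data]\label{lem-data}
The profile $U_{\bd}$ belongs to $C_b^\infty(\R_+)$. It depends continuously on $\bd$, uniformly on $\R_+$ and in $C^1_{\rm loc}$, and it does not depend on $\bd$ if $\ell=1$. The datum \eqref{data} lies in $\mathcal K_1$, has positive derivative until it reaches $2\delta$, and has the following properties.
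\begin{enumerate}
\item[(i)] For $0\le z\le2\delta$, with $r=\sqrt X+z$,
\[
|g(0,z)-H(z)|\lesssim_\ell r^{2\ell+1},\qquad|f_z(0,z)|\lesssim_\ell r^{2\ell-2},\qquad|f(0,z)|\lesssim_\ell zr^{2\ell-2}.
\]
\item[(ii)] We have $w(0,\cdot)\le4x_0$ and $\frac32\delta<\sqrt{w(0,\psi_1)}<\frac74\delta$. On $[\psi_1/4,\infty)$, we have $w(0,\cdot)\ge\delta^2/4$ and $\|w(0,\cdot)\|_{C_b^3}\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $h=0$. For $k\le2$, we have $|\partial_z^k(H-H(0))|\lesssim_\ell z^{2-k}r^{2\ell-2}$ and $|\partial_z^k\frac z{z+T}|\le2z^{-k}$. Therefore
\[
|g_{\bd}-H|\lesssim_\ell Tzr^{2\ell-2},\qquad|g_{\bd}''|\lesssim_\ell r^{2\ell-2},\qquad|g_{\bd}'|\lesssim_\ell zr^{2\ell-2}.
\]
For $\delta$ small this gives $|g_{\bd}'|\le\frac1{50}$ on $[0,4\delta]$. Thus $S$ is smooth on $[0,\sqrt{2x_0}]$ and positive except for a zero at the right endpoint. It follows that $U_{\bd}\in C_b^\infty$ increases strictly to $\sqrt{2x_0}$. Continuity in $\bd$ holds in $C^1_{\rm loc}$ by ODE theory, and then uniformly because the profiles are increasing and have the same limit.

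On $[0,2\delta]$ we have $g(0,\cdot)=g_{\bd}$, which proves (i). Since $g_{\bd}-H(0)$ vanishes to third order at zero, $U_{\bd}''-1=g_{\bd}'(U_{\bd})=O(y^2)$. Hence $U_{\bd}\in\mathcal K_1$.

Next, $\frac{49}{50}z\le q\le\frac{51}{50}z+H(0)$ on $[0,2\delta]$. Integrating \eqref{psi-z} gives $0.46<\psi/z^{3/2}<0.48$ on $[\delta/2,2\delta]$ for $T$ small. Consequently $\psi<\psi_1/4$ at $z=\delta/2$, $\psi<\psi_1$ at $z=\frac32\delta$, and $\psi>\psi_1$ at $z=\frac74\delta$. The $C_b^3$ bound follows from $w_\psi=2S(\sqrt w)$, because the derivatives of $S$ on $[\delta/2,\sqrt{2x_0}]$ are bounded independently of $T$ and $\bd$. This proves (ii).

Finally, fix $T$. Then $r$ is bounded below, and so is $U_{\bd}'$ on $\{U_{\bd}\le3\delta\}$, uniformly in $\bd$. We have $g=\frac12(u_{\rm in}')^2-u_{\rm in}$, $f_z=u_{\rm in}'''/u_{\rm in}'$ and $\partial_\psi=u_{\rm in}^{-1}\partial_y$. These formulas show that positivity, item (ii), and the first two bounds in (i) persist for $\epsilon_0$ small, with doubled implicit constants. The third bound in (i) follows from the second and $f(0,0)=0$. The remaining conditions in $\mathcal K_1$ hold because $h\in\mathcal O$.
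\end{proof}

Away from the wall, the solution changes little over a distance $2T$.

\begin{lemma}[Bounds away from the wall]\label{lem-outer}
For $0\le x<\min\{x^\sharp,2T\}$,
\begin{alignat*}{2}
&w\le4\delta^2&&\text{for }\psi\le\psi_1,\\
&w>\delta^2,\quad|f|\lesssim_\ell\delta^{2\ell-1}&&\text{at }\psi=\psi_1,\\
&\delta^2/8\le w\le4x_0,\quad|f|\lesssim1\qquad&&\text{for }\psi\ge\psi_1.
\end{alignat*}
\end{lemma}

\begin{proof}
We have $(\partial_x-\sqrt w\,\partial_\psi^2)w=-2$. The maximum principle applied to $w-\epsilon\psi$, with $\epsilon\downarrow0$, gives $w\le4x_0$. For $\bar\psi\ge\psi_1/2$, compare $w$ on $|\psi-\bar\psi|\le\psi_1/4$ with
\[
\underline w=\tfrac14\delta^2\bigl(1-16(\psi-\bar\psi)^2/\psi_1^2\bigr)-Cx.
\]
This function lies below $w$ on the parabolic boundary, and $(\partial_x-\sqrt w\,\partial_\psi^2)\underline w\le-2$ for a suitable $C=C(\delta,x_0)$. Hence $w\ge\delta^2/8$ for $\psi\ge\psi_1/2$ when $T$ is small.

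The equation is now uniformly parabolic on $\psi\ge\psi_1/2$. By (H) and then (S), $w$ is bounded in $C^{1+\gamma/2,2+\gamma}$ on $\psi\ge\psi_1$, independently of $T$. Thus $|f|\lesssim1$ there, and $w(x,\psi_1)$ and $f(x,\psi_1)$ differ from their initial values by $O(T^{\gamma/2})$. For $T$ small, Lemma~\ref{lem-data} gives the bounds at $\psi_1$, and also $w(x,\psi_1)\le4\delta^2$. The maximum principle extends the last bound to $[0,\psi_1]$.
\end{proof}

\subsection{The shrinking set and the a priori estimates}

Define the barrier
\[
B(x,z)=t^{\ell-1/2}\beta(\xi),\qquad\beta(\xi)=\max\bigl\{\xi^{3/4},\ \xi^{2\ell-1}-\xi^{2\ell-2}\bigr\}.
\]
It satisfies $zr^{2\ell-2}\lesssim_\ell B\lesssim_\ell r^{2\ell-1}$. By Lemmas~\ref{lem-data} and~\ref{lem-outer}, if $A$ is large in terms of $\ell$, then
\begin{equation}\label{boundary}
|f|<AB(x,u)\qquad\text{on }\{x=0,\ 0<\psi\le\psi_1\}\text{ and on }\{\psi=\psi_1\}.
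\end{equation}
For $\psi\le\psi_1$ we have $r\le3\delta$. We take $\delta$ so small that $AB\le\frac1{50}$ in this region.

Suppose that $|f|\le AB$ for $\psi\le\psi_1$ at some $x$. Then $u_{yy}>0$, hence $u_y\ge u_y(x,0)>0$ there, and the Crocco coordinates cover $0\le z\le\delta$. For $0\le s<t$ and $0\le j\le\ell$ we may then define
\begin{equation}\label{def-M}
M(x,s)=\int_0^\infty m\,\chi\,G_{t-s}\,dz,\qquad c_j(x)=\frac{\partial_s^jM(x,0)}{j!}.
\end{equation}
The normalized lower coefficients are
\[
a_j(x)=\frac{c_j(x)}{\rho\,t^{\ell-j}}\quad(0\le j<\ell),\qquad\ba=(a_0,\dots,a_{\ell-1}).
\]
By \eqref{psi-z},
\begin{equation}\label{M-mises}
M(x,s)=2\int_0^\infty\sqrt z\,\chi G_{t-s}\,dz-2\sqrt2\int_0^{\psi_1}(\chi G_{t-s})\bigl(\sqrt{w(x,\psi)}\bigr)\,d\psi.
\end{equation}
So, for $t$ bounded away from zero, $\ba$ is a uniformly continuous function of $t$ and of $w(x,\cdot)\in C([0,\psi_1])$.

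\begin{definition}[Shrinking set]
The solution is \emph{trapped} at $x<\min\{X,x^\sharp\}$ if
\begin{enumerate}
\item[(V1)] $|f|\le AB(x,u)$ for $0<\psi\le\psi_1$;
\item[(V2)] $\frac12t^\ell\le g(x,0)\le2t^\ell$;
\item[(V3)] $|\ba(x)|\le3$.
\end{enumerate}
\end{definition}

Integrating $g_z=f$, we see that (V1) and (V2) imply, for $\psi\le\psi_1$,
\begin{equation}\label{basic}
|f|\le\tfrac1{50},\qquad q\ge\tfrac12(z+t^\ell),\qquad\tfrac{49}{50}\le\theta\le2+\frac2\xi,\qquad|g(x,z)-g(x,0)|\lesssim zr^{2\ell-1}.
\end{equation}
They also give $w_\psi\ge2u_y(x,0)\ge2t^{\ell/2}$ there. In view of Lemma~\ref{lem-outer}, for each $\epsilon>0$,
\begin{equation}\label{regular}
\text{trapped solutions are $\Lambda$-regular on $\{t\ge\epsilon\}$, with $\Lambda$ independent of $\bd$ and $h$.}
\end{equation}

\begin{proposition}[A priori estimates]\label{prop-apriori}
The parameters $A,\delta,T,\epsilon_0$ can be chosen, with $T$ arbitrarily small, so that the following holds for all data \eqref{data}. The solution is trapped at $x=0$, and $|\ba(0)-\bd|\le\frac14$. If it is trapped on $[0,\bar x]$, then on this interval:
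\begin{enumerate}
\item[(i)] $|c_j'|\lesssim t^{\ell-j-3/4}$ for $0\le j\le\ell$, and $|c_\ell-1|\lesssim T^{1/4}$;
\item[(ii)] $\bigl|g(x,0)-\sum_{j\le\ell}c_j(x)t^j\bigr|\lesssim t^{\ell+1/6}$;
\item[(iii)] $|f|<AB(x,u)$ for $0<\psi\le\psi_1$.
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{sec-moments} and~\ref{sec-f}. We first deduce the theorems.

\subsection{The finite-dimensional problem}

\begin{proposition}[A trapped solution]\label{prop-trapped}
For each $h$ as in \eqref{data} there is $\bd\in[-1,1]^\ell$ such that the solution exists and is trapped on $[0,X)$.
\end{proposition}

\begin{proof}
Let $\bar x(\bd)\le X$ be the supremum of the points $x$ such that the solution is trapped on $[0,x]$. Suppose that $\bar x(\bd)<X$ for every $\bd$.

\emph{Only {\rm(V3)} can be saturated.} By \eqref{regular} and Lemma~\ref{lem-local}(i), the solution exists beyond $\bar x$. By continuity it is trapped at $\bar x$. Condition (V3) gives
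\begin{equation}\label{lower-terms}
\sum_{j<\ell}|c_j|t^j\le3\ell\rho\,t^\ell=\tfrac14t^\ell.
\end{equation}
Hence Proposition~\ref{prop-apriori}(i)--(ii) yields $|t^{-\ell}g(x,0)-1|\le\frac14+O(T^{1/6})$, and (V2) is strict. By \eqref{def-f}, the quotient $f/B(x,u)$ extends continuously by zero to the wall, since $B$ vanishes only like $u^{3/4}$. Proposition~\ref{prop-apriori}(iii) therefore shows that (V1) also persists slightly beyond $\bar x$. We conclude that $|\ba(\bar x)|=3$.

\emph{Transversality.} Proposition~\ref{prop-apriori}(i) gives
\[
t\,a_j'=(\ell-j)a_j+O(t^{1/4}),\qquad0\le j<\ell.
\]
For $T$ small, $|a_j|$ is thus strictly increasing once it reaches $\frac12$. Since $|\ba(0)|\le\frac54$, there is exactly one $x_e(\bd)\in[0,\bar x]$ with $|\ba(x_e)|=2$. Set $\Pi(\bd)=\ba(x_e(\bd))$. On the face $d_j=\pm1$ we have $\pm a_j(0)\ge\frac34$, and hence $\pm\Pi_j>0$.

\emph{Continuity of $\Pi$.} Let $\bd_n\to\bd$, let $\ba^{(n)}$ be the corresponding coefficients, and put $x_n=\min\{\bar x(\bd_n),\bar x(\bd)\}$. For large $n$, both solutions are trapped on $[0,x_n]$ with $t$ bounded below. By \eqref{regular}, Lemma~\ref{lem-local}(ii) and \eqref{M-mises},
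\[
\sup_{[0,x_n]}|\ba^{(n)}-\ba|\to0.
\]
One of these two vectors has norm $3$ at $x_n$. Thus $|\ba^{(n)}(x_n)|>2$ for large $n$, and so $x_e(\bd_n)\le x_n$. It follows that $|\ba(x_e(\bd_n))|\to2$. Uniqueness of $x_e(\bd)$ gives $x_e(\bd_n)\to x_e(\bd)$, and then $\Pi(\bd_n)\to\Pi(\bd)$.

By the Poincar\'e--Miranda theorem, a continuous map $\Pi:[-1,1]^\ell\to\R^\ell$ with $\pm\Pi_j>0$ on each face $d_j=\pm1$ has a zero. This contradicts $|\Pi|=2$.
\end{proof}

\subsection{The physical profile and the proof of Theorems~\ref{thm-stable} and~\ref{thm-higher}}

Consider a solution given by Proposition~\ref{prop-trapped}, and write $\lambda(x)=u_y(x,0)$.

\emph{The wall shear.} For $j<\ell$, (V3) gives $c_j\to0$ as $x\uparrow X$. Integrating Proposition~\ref{prop-apriori}(i) backward from $X$, we obtain $|c_j|\lesssim t^{\ell-j+1/4}$. Similarly $c_\ell=c_*+O(t^{1/4})$, where $c_*=1+O(T^{1/4})$. Proposition~\ref{prop-apriori}(ii) now gives
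\begin{equation}\label{shear}
\tfrac12\lambda^2=c_*t^\ell+O(t^{\ell+1/6}),\qquad
\lambda=\mathbf C\,t^{\ell/2}+O(t^{\ell/2+1/6}),\qquad\mathbf C:=\sqrt{2c_*}.
\end{equation}
In particular, the solution separates at $x^*=X\le2T<x_0/2$.

\emph{The profile.} Put $y_0=\sqrt\delta/2$. Since $w\le4\delta^2$ for $\psi\le\psi_1$, the last formula in \eqref{mises} shows that this region contains $0\le y\le y_0$. For such $y$ we have $u\le\lambda y+y^2\le2\sqrt t+y^2$, so (V1) yields
\[
|u_{yy}-1|\lesssim t^{\ell-1/2}+y^{4\ell-2}.
\]
Integrate twice, and distinguish the cases $y\le t^{1/4}$ and $y\ge t^{1/4}$:
\[
\bigl|u-\lambda y-\tfrac12y^2\bigr|\lesssim t^{\ell-1/2}y^2+y^{4\ell}\lesssim t^{\ell-1/4}y+y^{4\ell}.
\]
Since $\ell-\frac14>\frac\ell2+\frac16$, this and \eqref{shear} prove \eqref{main-1} and \eqref{main-l} for $x<x^*$.

\emph{The endpoint.} As $w_x=2f$ is bounded, $w$ extends continuously to $x=X$. By \eqref{psi-z} and $q\ge z/2$, we have $w\ge\psi^{4/3}$ for $\psi\le\psi_1$. For larger $\psi$, we have $\delta^2/8\le w\le4x_0$. By dominated convergence, $y(x,\psi)=\int_0^\psi w^{-1/2}$ is continuous up to $x=X$, and it is an increasing bijection of $\R_+$ for each $x$. Hence $u$ extends continuously to $x=X$, and the bounds pass to the limit. Taking $h=0$ proves Theorem~\ref{thm-higher}.

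\emph{Stability.} For $\ell=1$, the profile $U=U_{\bd}$ does not depend on $\bd$. The preceding conclusions therefore hold for every datum $U+h$, with constants independent of $h$.

It remains to prove continuity. Let $h_n\to h$, and mark the corresponding quantities by the index $n$. Fix $0<\epsilon<T/2$ and put
\[
x_n=\min\{x^*[h_n],x^*[h]\}-\epsilon.
\]
By \eqref{regular} and Lemma~\ref{lem-local}(ii), $\lambda_n(x_n)-\lambda(x_n)\to0$. One of the distances $x^*[h_n]-x_n$ and $x^*[h]-x_n$ equals $\epsilon$. By (V2), the other is at most $4\epsilon+o(1)$. Since $\epsilon$ is arbitrary, $x^*[h_n]\to x^*[h]$. Both distances thus tend to $\epsilon$, and \eqref{shear} gives
\[
\limsup_{n\to\infty}|\mathbf C[h_n]-\mathbf C[h]|\lesssim\epsilon^{1/6}.
\]
Letting $\epsilon\downarrow0$ completes the proof of Theorem~\ref{thm-stable}.\qed

\section{Moment equations}\label{sec-moments}

We prove the assertions of Proposition~\ref{prop-apriori} at $x=0$, and items (i) and (ii). Throughout, $0\le s<t$, $\sigma=t-s$ and $0\le j\le\ell+1$.

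\emph{The nonlinear error.} Wherever (V1) and (V2) hold, \eqref{basic} gives $g^2\lesssim t^{2\ell}+z^{4\ell}$ and $q\ge\frac12(z+t^\ell)$. Since $\sigma\le t\le1$,
\begin{equation}\label{D-integral}
\begin{aligned}
\int_0^\delta D\,e^{-z^2/(16\sigma)}\,dz
&\lesssim\int_0^\infty\frac{t^{2\ell}\,dz}{\sqrt z\,(z+t^\ell)}+\int_0^\infty z^{4\ell-3/2}e^{-z^2/(16t)}\,dz\\
&\lesssim t^{3\ell/2}+t^{2\ell-1/4}\lesssim t^{\ell+1/2}.
\end{aligned}
\end{equation}
By \eqref{def-D} and \eqref{gauss}, it follows that
\begin{equation}\label{M-linear}
\bigl|\partial_s^j\bigl(M(x,s)-\langle\chi g(x,\cdot),G_{t-s}\rangle\bigr)\bigr|\lesssim t^{\ell+1/2}\sigma^{-j-1/4}.
\end{equation}

\emph{Initial values.} At $x=0$, (V1) holds by \eqref{boundary}, and (V2) holds by \eqref{H} and Lemma~\ref{lem-data}(i). That lemma also gives $|\chi g(0,\cdot)-H|\lesssim r^{2\ell+1}$ on all of $\R_+$, because $r\ge\delta/2$ where $\chi\ne1$. Pairing this difference with $\partial_\sigma^jG_\sigma$ gives at most a constant times $X^{\ell+1/2}\sigma^{-j}$. Since $\langle H,G_{X-s}\rangle=P(s)$, we deduce from \eqref{M-linear} that
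\begin{equation}\label{M-initial}
\bigl|\partial_s^j\bigl(M(0,s)-P(s)\bigr)\bigr|\lesssim X^{\ell+1/2}(X-s)^{-j-1/4}.
\end{equation}
At $s=0$ this yields $|\ba(0)-\bd|+|c_\ell(0)-1|\lesssim T^{1/4}$, which proves the assertions at $x=0$.

\emph{Evolution of the moments.} Let the solution be trapped on $[0,\bar x]$. Apply Lemma~\ref{lem-identity} to $\zeta=\chi\,\partial_s^jG_{t-s}$, with $s$ fixed. By \eqref{gauss}, the function $\zeta_x+L\zeta$ vanishes outside $[\delta/2,\delta]$, and
\[
|\zeta_x+L\zeta|+|\zeta_{zz}|\lesssim\sigma^{-j-5/4}e^{-z^2/(16\sigma)}.
\]
On $[\delta/2,\delta]$ we have $|m|\lesssim1$ and $e^{-z^2/(16\sigma)}\lesssim t^{\ell+1/2}$. Using $E\le D$ and \eqref{D-integral} for the last term of \eqref{identity}, we obtain
\begin{equation}\label{M-evolution}
|\partial_x\partial_s^jM(x,s)|\lesssim t^{\ell+1/2}(t-s)^{-j-5/4}.
\end{equation}
At $s=0$ this reads $|c_j'|\lesssim t^{\ell-j-3/4}$. Integrating the case $j=\ell$ completes item (i).

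\emph{Taylor expansion.} Take $j=\ell+1$, so that $\partial_s^jP=0$. Integrate \eqref{M-evolution} from $0$ to $x$ and use \eqref{M-initial}. Since $t'/(t'-s)\le t/(t-s)$ for $t'\ge t$,
\[
|\partial_s^{\ell+1}M(x,s)|\lesssim\Bigl(\frac t{t-s}\Bigr)^{\ell+1/2}\Bigl[(X-s)^{-3/4}+\int_t^X(t'-s)^{-7/4}\,dt'\Bigr]
\lesssim t^{\ell+1/2}(t-s)^{-\ell-5/4}.
\]
In Taylor's formula with integral remainder, bound $(s-s')^\ell$ by $(t-s')^\ell$. This gives
\[
\Bigl|M(x,s)-\sum_{j\le\ell}c_js^j\Bigr|\lesssim t^{\ell+1/2}\int_0^s(t-s')^{-5/4}\,ds'\lesssim t^{\ell+1/2}\sigma^{-1/4}.
\]
Together with \eqref{M-linear}, we have proved
\begin{equation}\label{moments}
\Bigl|\langle\chi g(x,\cdot),G_\sigma\rangle-\sum_{j\le\ell}c_j(x)(t-\sigma)^j\Bigr|\lesssim t^{\ell+1/2}\sigma^{-1/4},\qquad0<\sigma\le t.
\end{equation}

\emph{The wall value.} By \eqref{basic}, $|\chi g-g(x,0)|\lesssim zr^{2\ell-1}$ on all of $\R_+$. Hence
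\[
|\langle\chi g,G_\sigma\rangle-g(x,0)|\lesssim\sigma^{1/2}t^{\ell-1/2}.
\]
Since $|c_j|\lesssim t^{\ell-j}$, replacing $t-\sigma$ by $t$ in \eqref{moments} costs at most a constant times $\sigma t^{\ell-1}$. Therefore
\[
\Bigl|g(x,0)-\sum_{j\le\ell}c_jt^j\Bigr|\lesssim t^{\ell+1/2}\sigma^{-1/4}+t^{\ell-1/2}\sigma^{1/2}+t^{\ell-1}\sigma.
\]
The choice $\sigma=t^{4/3}$ proves item (ii).

\section{Pointwise a priori estimate for \texorpdfstring{$f$}{f}}\label{sec-f}

We prove Proposition~\ref{prop-apriori}(iii) for a solution trapped on $[0,\bar x]$. This step fixes $A$, so we keep track of the constants that depend only on $\ell$.

\subsection{Comparison in the inner and outer regions}

\begin{lemma}[Barrier]\label{lem-barrier}
There are $0<\kappa<1<K$, depending only on $\ell$, such that $B$ is smooth and $\mathscr PB>0$ in the regions $0<\xi<\kappa$ and $\xi>K$.
\end{lemma}

\begin{proof}
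For $\xi<1$ we have $B=t^{\ell-7/8}z^{3/4}$. By \eqref{def-P} and \eqref{basic},
\[
\frac{z^2\,\mathscr PB}B=\frac{15}8\theta-\frac74-f-\Bigl(\ell-\frac78\Bigr)\xi^2\ge\frac{27}{400}-\ell\xi^2.
\]
This is positive for $\xi<\kappa:=1/(4\sqrt\ell)$.

For large $\xi$ we have $B=z^{2\ell-1}-t^{1/2}z^{2\ell-2}$, so $B_x=\frac12\xi z^{2\ell-3}$. Since $0<\theta\le4$ there, the other terms of $\mathscr PB$ are $\lesssim_\ell z^{2\ell-3}$ in absolute value. Hence $\mathscr PB>0$ for $\xi>K(\ell)$.
\end{proof}

\subsection{The intermediate region}

\begin{lemma}[Functions with small Gaussian moments]\label{lem-compact}
Given $\gamma\in(0,1)$ and $C_1>0$, there is $\epsilon_*=\epsilon_*(\ell,\gamma,C_1)>0$ with the following property. Let $\phi$ be locally Lipschitz on $\R_+$, with
\[
|\phi(0)|\le2,\qquad|\phi'|\le\beta\ \text{ a.e.},\qquad\|\phi'\|_{C^\gamma([\kappa,K])}\le C_1,\qquad\sup_{1/2\le\sigma\le1}|\langle\phi,G_\sigma\rangle|\le\epsilon_*.
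\]
Then $|\phi'|<\beta$ on $[\kappa,K]$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\phi_n$ for $\epsilon_*=1/n$. A subsequence converges, locally uniformly on $\R_+$ and in $C^1([\kappa,K])$, to a function $\phi$. This limit satisfies $|\phi'|=\beta>0$ at some point of $[\kappa,K]$.

Since $|\phi_n|\lesssim_\ell(1+\xi)^{2\ell}$, dominated convergence gives $\langle\phi,G_\sigma\rangle=0$ for $\frac12\le\sigma\le1$. After the substitution $p=\xi^2$, this says that the Laplace transform of $p^{-3/4}\phi(\sqrt p)$ vanishes on $[\frac18,\frac14]$. The transform is analytic in the right half-plane, so it vanishes identically. Hence $\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-apriori}(iii)]
Suppose that $\pm f=AB$ at a point with $x=x_1\le\bar x$ and $0<\psi\le\psi_1$. By \eqref{boundary}, $x_1>0$ and $\psi<\psi_1$. The function $AB\mp f$ is nonnegative for $x\le x_1$ and vanishes at this point. If $B$ is smooth there, it follows that $A\mathscr PB=\mathscr P(AB\mp f)\le0$. By Lemma~\ref{lem-barrier}, the point must satisfy $\kappa\le\xi\le K$.

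Put $t_1=X-x_1$ and
\[
\widehat f(\widehat x,\xi)=\frac{f(x_1+t_1\widehat x,\sqrt{t_1}\,\xi)}{A\,t_1^{\ell-1/2}},\qquad
-\min\{1,x_1/t_1\}\le\widehat x\le0,\quad\frac\kappa2<\xi<2K.
\]
For $T$ small, this cylinder lies in $\{z<\delta\}$. On it we have $t_1\le t\le2t_1$, so (V1) gives $|\widehat f|\lesssim_\ell1$. Moreover,
\[
\widehat f_{\widehat x}=2\theta\widehat f_{\xi\xi}-\frac{2\theta-1}\xi\widehat f_\xi+\frac{1+f}{\xi^2}\widehat f.
\]
By \eqref{basic}, the parabolicity constant and the bounds for the coefficients depend only on $\ell$. If $x_1<t_1$, the bottom of the cylinder lies on $x=0$, where Lemma~\ref{lem-data}(i) gives $|\widehat f_\xi|\lesssim_\ell1$. In both cases (H) yields
\[
\|\widehat f(0,\cdot)\|_{C^\gamma([\kappa,K])}\le C_1,
\]
with $\gamma$ and $C_1$ depending only on $\ell$. The number $\epsilon_*$ in Lemma~\ref{lem-compact} therefore depends only on $\ell$. We require $A\ge2/\epsilon_*$.

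Now set
\[
\phi(\xi)=\frac{g\bigl(x_1,\min\{\sqrt{t_1}\,\xi,\delta\}\bigr)}{A\,t_1^\ell}.
\]
Then $|\phi(0)|\le2$, $|\phi'|\le\beta$, and $\phi'=\widehat f(0,\cdot)$ on $[\kappa,K]$. The function $\phi$ agrees with $(\chi g)(x_1,\sqrt{t_1}\,\xi)/(At_1^\ell)$ for $\xi\le\delta/(2\sqrt{t_1})$, and both are $\lesssim_\ell(1+\xi)^{2\ell}$ in absolute value. For $\frac12\le\sigma\le1$, their moments against $G_\sigma$ thus differ by a Gaussian tail, which is $O(T^{1/4})$. Apply \eqref{moments} with $t_1\sigma$ in place of $\sigma$, and use \eqref{lower-terms} and item (i). For $T$ small,
\[
A\,|\langle\phi,G_\sigma\rangle|\le\tfrac54+O(T^{1/4})\le2,\qquad\tfrac12\le\sigma\le1.
\]
Lemma~\ref{lem-compact} gives $|f|<AB$ for $x=x_1$ and $\kappa\le\xi\le K$, a contradiction. This completes the proof of Proposition~\ref{prop-apriori}.
\end{proof}

\section{Continuation and dependence on the data}\label{sec-continuation}

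It remains to prove Lemma~\ref{lem-local}. In this section $C$ may depend on $\Lambda$, $x_0$ and $\bar x$.

\begin{lemma}[Linear comparison at the wall]\label{lem-linear}
Let $x_1\le x_0$, and let $Z$ be bounded and continuous on $[0,x_1]\times\R_+$. Suppose that $Z=o(\psi^{1/4})$ uniformly as $\psi\downarrow0$ and that, for $x,\psi>0$,
\[
Z_x=\mathsf aZ_{\psi\psi}+\mathsf cZ,\qquad\mathsf a\ge(\varpi/\Lambda)^{1/2},\qquad|\mathsf c|\le\Lambda/\varpi.
\]
Then $\sup|Z|/\varpi\le C(\Lambda,x_0)\sup|Z(0,\cdot)|/\varpi$.
\end{lemma}

\begin{proof}
Let $W_1=\psi(1+\psi^{1/4})^{-4}$ and $W_2=\psi^{1/4}$. Then $\varpi/16\le W_1\le\varpi$ and $W_1'=(1+\psi^{1/4})^{-5}$. Both functions are concave, and $W_i''\le-\frac3{16}\psi^{-7/4}W_i$ on $(0,1]$. Since $\psi^{-5/4}$ dominates $\psi^{-1}$ near zero, there is $N=N(\Lambda)>0$ such that $\mathsf aW_i''+\mathsf cW_i<NW_i$ everywhere.

Let $b=\sup|Z(0,\cdot)|/W_1$, which we may assume finite, and let $\epsilon>0$. The function $e^{Nx}(bW_1+\epsilon W_2)$ is a strict supersolution. It exceeds $|Z|$ at $x=0$, for small $\psi>0$, and for large $\psi$. A first contact with $\pm Z$ is therefore impossible. Let $\epsilon\downarrow0$.
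\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-local}]
For a $\Lambda$-regular solution, interpolation between $u$ and $u_{yy}$ bounds $u_y$. Thus $\Lambda^{-1}\varpi\le w\le C\varpi$.

\emph{Uniqueness and item {\rm(ii)}.} For two $\Lambda$-regular solutions, the difference $Z=\widetilde w-w$ is $O(\psi)$ and solves
\[
Z_x=\sqrt{\widetilde w}\,Z_{\psi\psi}+\frac{2(1+f)}{\sqrt w\,(\sqrt w+\sqrt{\widetilde w})}\,Z.
\]
Lemma~\ref{lem-linear} applies, with a larger $\Lambda$. This proves uniqueness and reduces (ii) to $x=0$. There the maps $\psi\mapsto y_n(\psi)$ converge locally uniformly, and hence so do $\partial_\psi w_n=2\partial_yu_n$. This gives the claim for bounded $\psi$. For large $\psi$ and $n$, both $w_n$ and $w$ are close to $2x_0$, because $y_n(\psi)\ge\psi/\sqrt\Lambda$ and the data converge uniformly.

\emph{Item {\rm(i)}.} Differentiating \eqref{mises} in $x$ gives
\[
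f_x=\sqrt w\,f_{\psi\psi}+\frac{1+f}w\,f.
\]
By \eqref{def-f}, $f=O(\psi^{1/2})$ on compact subintervals of $[0,\bar x)$. The compatibility condition gives $|f(0,\cdot)|\le C\varpi$, where from now on $C$ also depends on the datum. Lemma~\ref{lem-linear} yields $|f|\le C\varpi$ on $[0,\bar x)$.

Let $\bar x/2\le x_*<\bar x$, $\psi_*>0$ and $\nu=\varpi(\psi_*)$. Introduce the variables
\[
x=x_*-\tfrac12\bar x\,\nu^{3/2}(1-\widehat x),\qquad\psi=\psi_*+\nu\widehat\psi,\qquad0\le\widehat x\le1,\quad|\widehat\psi|<\tfrac12.
\]
In these variables, $f/\nu$ is a bounded solution of a uniformly parabolic equation with bounded coefficients. By (H),
\[
|f(x_*,\psi)-f(x_*,\psi_*)|\le C|\psi-\psi_*|^\gamma\qquad\text{for }|\psi-\psi_*|\le\nu/4.
\]
For $\psi<\psi_*-\nu/4$, the same inequality follows from $|f|\le C\varpi$. Since $y\mapsto\psi$ is Lipschitz, $u(x,\cdot)$ is bounded in $C_b^{2,\gamma}(\R_+)$ as $x\uparrow\bar x$.

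As $w_x$ is bounded, $w(x,\cdot)$ converges uniformly as $x\uparrow\bar x$. The limit is comparable to $\varpi$ and tends to $2(x_0-\bar x)$ at infinity. By \eqref{mises} and the H\"older bound, $u,u_y,u_{yy}$ extend continuously to $x=\bar x$, and $|f|\le Cu^2$. The equations \eqref{prandtl} give $v=-u\int_0^yfu^{-2}\,dy'$ and $u_x=-v_y$, so $v,v_y,u_x$ extend continuously as well. The trace $u(\bar x,\cdot)$ belongs to $\mathcal K_\gamma$, with $x_0-\bar x$ in place of $x_0$. Theorem~\ref{thm-oleinik}, applied to this trace, continues the solution beyond $\bar x$.
\end{proof}

\end{document}
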